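\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GFT}{\mathsf{GFT}}
\newcommand{\tGFT}{\widetilde{\mathsf{GFT}}}
\newcommand{\Sur}{\mathsf{Surplus}}
\newcommand{\LBB}{\textsf{LBB}}
\newcommand{\GBB}{\textsf{GBB}}
\newcommand{\WBB}{\textsf{WBB}}
\newcommand{\SBB}{\textsf{SBB}}
\newcommand{\Full}{\textnormal{\textsc{LBB-Full}}}
\newcommand{\Semi}{\textnormal{\textsc{LBB-Semi}}}
\newcommand{\Fork}{\textnormal{\textsc{Fork}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
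\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hl}{\widehat{\ell}}

\title{Local Budget Balance Suffices:\\ Tight Regret Bounds for Adversarial Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In repeated bilateral trade with adversarial values, fixed prices that never run a deficit suffer linear regret. Previous works get around this barrier by weakening the benchmark, by smoothing the adversary, or by letting some rounds subsidize others.

We show that none of these relaxations is needed once the mechanism may use lotteries. Our mechanisms are dominant-strategy incentive compatible for risk-neutral agents, are ex-post individually rational, and never run a deficit in any round. With full feedback we obtain $\tO(T^{1/2})$ regret against the best of \emph{all} mechanisms with these properties, a benchmark that can exceed the best fixed price by an unbounded factor. With semi feedback, and even with three bits per round, we obtain $\tO(T^{2/3})$ regret against the best fixed price. Both bounds are tight up to polylogarithmic factors.
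\end{abstract}

\section{Introduction}
\label{sec:intro}

In repeated bilateral trade, a platform meets a new seller and a new buyer in each round $t\in[T]$. They have private values $S^t,B^t\in[0,1]$ for one item, and a trade creates \textsf{Gains from Trade} $B^t-S^t$. The platform wants to maximize the total gains through mechanisms that are truthful, individually rational, and need no subsidy \cite{MS83}.

The online theory of this problem is shaped by one impossibility result. Under \textsf{Local Budget Balance} (\LBB), which forbids a deficit in every single round, fixed-price mechanisms suffer $\Omega(T)$ regret against adversarial values, even when both values are revealed after each round \cite{CCCFL24a,AFF24}. Three ways around it have been developed.
\begin{itemize}
\item \textbf{A weaker benchmark:} compete with half of the gains of the best fixed price \cite{AFF24}.
\item \textbf{A weaker adversary:} require the values to have bounded densities \cite{CCCFL24b}.
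\item \textbf{A weaker constraint:} require only \textsf{Global Budget Balance} (\GBB), so that profits in some rounds pay for deficits in others \cite{BCCF24}.
\end{itemize}
For \GBB{} fixed-price mechanisms, the optimal regret against the best fixed price is now known up to polylogarithmic factors. It is $T^{1/2}$ under full feedback and $T^{3/4}$ under partial feedback \cite{BCCF24,CJLZ25}. Jin \cite{Jin26} completed the picture with the rate $T^{2/3}$ under semi feedback, which reveals the seller's value and the trade outcome.

These guarantees compare a learner that may subsidize trades with a benchmark that does not. If the benchmark may also mix price pairs subject to \GBB, then adversarial regret is linear again \cite{BCCF24}, and a factor of two must be lost \cite{MST26}; positive results need stochastic assumptions \cite{LPCM26}. So the basic question of the area has remained unanswered:
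\begin{quote}
\textbf{\textit{Can a truthful platform that never runs a deficit learn against adversarial values? Can it compete with the best mechanism that obeys the same constraints?}}
\end{quote}

We answer both parts affirmatively, with optimal rates (Table~\ref{tbl:results}). The linear lower bound is caused by the restriction to fixed prices. Call a one-round mechanism \emph{viable} if it is dominant-strategy incentive compatible, individually rational, and has no deficit at any pair of values.
\begin{itemize}
\item \textbf{Full feedback (Theorem~\ref{thm:full}).} A learner that runs a viable mechanism in every round can achieve $\tO(T^{1/2})$ regret against the best \emph{viable mechanism} in hindsight, on every sequence of values. The same holds if all money kept by the platform is counted as a loss.
\item \textbf{Semi feedback (Theorem~\ref{thm:semi}).} A learner that asks the seller two yes/no questions and then posts one price to the buyer can achieve $\tO(T^{2/3})$ regret against the best fixed price, again with a viable mechanism in every round. This is the rate of \cite{Jin26} with no subsidy, and with two bits in place of the seller's value. With a single question we are back to fixed prices and linear regret.
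\item \textbf{Lower bounds (Theorem~\ref{thm:lower}).} Both rates are optimal within these larger classes of mechanisms, already for i.i.d.\ values. Moreover, a learner that only posts a price to the buyer cannot compete with the stronger benchmark.
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}
\hline
Mechanisms and feedback & vs.\ best fixed price & vs.\ best viable mechanism\\
\hline\hline
Fixed prices, any feedback & \multicolumn{2}{c|}{$T$ \cite{CCCFL24a,AFF24}}\\
\hline
Offer mechanisms, three-bit/semi & $T^{2/3}$ [Thms~\ref{thm:semi}, \ref{thm:lower}] & $T$ [Thm~\ref{thm:lower}]\\
\hline
Viable mechanisms, full & \multicolumn{2}{c|}{$T^{1/2}$ [Thms~\ref{thm:full}, \ref{thm:lower}]}\\
\hline
\end{tabular}
\caption{\label{tbl:results}Optimal regret under \LBB{} for adversarial values, up to polylogarithmic factors. In an offer mechanism, the seller responds first and the buyer then faces a posted price.}
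\end{table}

The closest earlier work concerns a single round with a known prior. Schwartz and Wen \cite{SW18} showed that a dominant-strategy mechanism with a budget surplus can beat every fixed price. Babaioff, Nisan, and Shaulker \cite{BNS26} showed that the ratio can be unbounded, even for independent values. Their mechanism covers deficits by letting the trade probability grow with the gap between the values. Our Lemma~\ref{lem:repair} uses the same principle in the form of a general reduction: any monotone rule with deficit $\varepsilon$ per trade can be made viable at a cost of $3\varepsilon$.

On the learning side, Di Gregorio, D\"utting, Fusco, and Schwiegelshohn use chaining to compete with all truthful mechanisms in terms of \emph{profit}, for i.i.d.\ values \cite{DDFS25} and for smooth adversaries \cite{DDFS26}. For that objective, adversarial regret is linear \cite{DDFS25}. Our full-feedback learner is also a form of algorithmic chaining \cite{CGGG17}, implemented with a multi-scale entropy on a tree in the spirit of \cite{BCLLM18}. The step that removes the need for smoothness is to play a mixture of coarse roundings of the current iterate. The extra trades created by the roundings cancel the stability term of mirror descent.

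\begin{remark}[What Is Needed]
Our mechanisms are truthful in expectation over their own coins, and they satisfy \LBB{} in its weak form (\WBB): the buyer may pay more than the seller receives. Neither feature can be removed. Under strong budget balance (\SBB), every viable mechanism is a random fixed price \cite{HR87,CP16}. Every deterministic viable mechanism is dominated by a fixed price \cite{DK15,BNS26}, so a distribution over such mechanisms is dominated by a random fixed price. In both cases the $\Omega(T)$ lower bound applies.
\end{remark}

\section{Notations and Preliminaries}
\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$, $[0:n]=\{0,\dots,n\}$, and $[a]_+=\max\{a,0\}$. Let $\ind[\cdot]$ denote an indicator, and let $\Delta=\{(s,b):0\le s<b\le1\}$. We assume that $T$ is known and sufficiently large.

\medskip\noindent
{\bf Repeated Bilateral Trade.}
In round $t$, the learner chooses a one-round mechanism based on past feedback and runs it on the agents with values $(S^t,B^t)\in[0,1]^2$. For \emph{adversarial values}, the sequence of values is arbitrary and fixed in advance. For \emph{correlated values}, the pairs are drawn i.i.d.\ from a distribution on $[0,1]^2$. Our upper bounds hold in the first setting, and our lower bounds already hold in the second.

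\medskip\noindent
{\bf Viable Mechanisms.}
On reports $(s,b)$, a one-round mechanism trades with probability $x(s,b)$ and sets payments. We call $x$ its \emph{rule}. The mechanism is \emph{viable} if the following hold at every $(s,b)$, in expectation over its coins:
\begin{itemize}
\item truthful reporting maximizes each agent's utility, whatever the other agent reports;
\item each truthful agent's utility, relative to not participating, is nonnegative;
\item the buyer pays at least what the seller receives.
\end{itemize}
A rule is \emph{monotone} if it is nonincreasing in $s$ and nondecreasing in $b$. For such a rule, define
\[
R_Bx(s,b)=\int_0^b x(s,z)\dd z,\qquad R_Sx(s,b)=\int_s^1x(z,b)\dd z,\qquad Rx=R_Bx+R_Sx .
\]
The following characterization is standard.

\begin{proposition}[Viable Rules]
\label{prop:viable}
A function $x:[0,1]^2\to[0,1]$ is the rule of a viable mechanism if and only if it is monotone and
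\begin{equation}
Rx(s,b)\le(b-s)\,x(s,b),\qquad\forall (s,b)\in[0,1]^2. \label{eq:viable}
\end{equation}
In every viable mechanism, the agents' utilities are $R_Bx$ and $R_Sx$. Moreover, the payments can be chosen so that individual rationality and the no-deficit constraint hold for every outcome of the coins.
\end{proposition}

\begin{proof}
By Myerson's lemma \cite{Mye81}, truthfulness is equivalent to $x$ being monotone and the utilities satisfying $u_B(s,b)=u_B(s,0)+R_Bx(s,b)$ and $u_S(s,b)=u_S(1,b)+R_Sx(s,b)$. The no-deficit constraint reads $u_B+u_S\le(b-s)x$. At the profiles $(s,0)$ and $(1,b)$ the right side is at most $0$, so individual rationality forces $u_B(s,0)=u_S(1,b)=0$. This gives the utilities and \eqref{eq:viable}.

Conversely, let $x$ be monotone and satisfy \eqref{eq:viable}. When a trade occurs, charge the buyer $Q=b-R_Bx/x$ and pay the seller $P=s+R_Sx/x$. Otherwise transfer nothing. Since $Rx=0$ wherever $x=0$, the utilities are $R_Bx$ and $R_Sx$ everywhere, so the mechanism is truthful. By \eqref{eq:viable}, every trade has $s\le P\le Q\le b$.
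\end{proof}

Let $\X$ be the set of viable rules. It is convex, and it contains every fixed price $\ind[s\le p\le b]$. By \eqref{eq:viable}, every $x\in\X$ vanishes when $b<s$.

\medskip\noindent
{\bf Feedback Models.}
An \emph{offer mechanism} is a viable mechanism of the following form. Given the seller's report $s$, it either makes no offer or draws prices with $s\le P\le Q$. The buyer accepts if $Q\le b$, in which case the buyer pays $Q$ and the seller receives $P$. Posting a price pair $(p,q)$ with $p\le q$ is the special case that asks the seller only ``$s\le p$?''. Let $Z^t\in\{0,1\}$ be the trade outcome. We consider three models, from most to least informative.
\begin{itemize}
\item \textbf{Full Feedback:} the learner runs any viable mechanism and observes the bids $(S^t,B^t)$.
\item \textbf{Semi Feedback:} the learner runs an offer mechanism and observes $(S^t,Z^t)$.
\item \textbf{Three-Bit Feedback:} the learner runs an offer mechanism that accesses $S^t$ only through two adaptively chosen questions ``$S^t\le a$?''. It observes the two answers and $Z^t$.
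\end{itemize}
The learner always knows its own coins. As in all previous work with full or semi feedback, an indifferent agent answers truthfully.

\medskip\noindent
{\bf Regret Minimization.}
For $x\in\X$, define
\[
\GFT^t(x)=(B^t-S^t)\,x(S^t,B^t),\qquad \Sur^t(x)=Rx(S^t,B^t).
\]
The second quantity is the sum of the agents' utilities, that is, the gains from trade minus the money kept by the platform. We write $\GFT^t(p)$ for the gains of the fixed price $p$.

\begin{definition}[Benchmarks]
Let $x^t$ be the rule run in round $t$. The regret \emph{against the best viable mechanism} is $\sup_{x\in\X}\E\big[\sum_{t\in[T]}(\GFT^t(x)-\GFT^t(x^t))\big]$. The regret \emph{against the best fixed price} restricts the supremum to fixed prices, and so is never larger. Regret for $\Sur$ is defined in the same way.
\end{definition}

\section{\texorpdfstring{$\tO(T^{1/2})$}{Square-Root} \LBB{} Full-Feedback Upper Bound for Adversarial Values}
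\label{sec:full}

This section proves our main result.

\begin{theorem}[\LBB{} Full-Feedback Upper Bound for Adversarial Values]
\label{thm:full}
There is a full-feedback learner that deterministically chooses rules $x^t\in\X$ such that, for every sequence of values,
\[
\sup_{x\in\X}\ \sum_{t\in[T]}\GFT^t(x)-\sum_{t\in[T]}\GFT^t(x^t)=O\big(T^{1/2}\log^{3/2}T\big).
\]
The same statement holds for $\Sur$ in place of $\GFT$, with the bound $O(T^{1/2}\log^2T)$.
\end{theorem}

Since $x^t$ is determined by the past values, the bound also holds against an adaptive adversary that sees $x^t$ before choosing $(S^t,B^t)$.

We treat the two objectives together. On $\X$, each has the form $\int x\dd\nu^t$ for a measure $\nu^t$ on $\Delta$ of total mass $|\nu^t|\le2$. If $B^t\le S^t$, then $\nu^t=0$. Otherwise:
\begin{itemize}
\item for $\GFT$, $\nu^t$ is an atom of mass $B^t-S^t$ at $(S^t,B^t)$;
\item for $\Sur$, $\nu^t$ is the length measure on the two segments $\{(S^t,z)\}$ and $\{(z,B^t)\}$, where $S^t<z<B^t$.
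\end{itemize}

\subsection{Mechanism Design}

Our learner \Full{} (Algorithm~\ref{alg:full}) has three ingredients: a way to remove small deficits, a finite polytope that approximates $\X$, and multi-scale coordinates on this polytope.

\medskip\noindent
{\bf Removing a Small Deficit.}
For $\varepsilon>0$, let $\varphi_\varepsilon(g)=1-3\varepsilon/g$ if $g>3\varepsilon$, and $\varphi_\varepsilon(g)=0$ otherwise. The next lemma says that cancelling each trade with probability $\min\{1,3\varepsilon/(b-s)\}$ removes a deficit of $\varepsilon$ per trade.

\begin{lemma}[Deficit Removal]
\label{lem:repair}
Let $y:[0,1]^2\to[0,1]$ be monotone, vanish outside $\Delta$, and satisfy $Ry(s,b)\le(b-s+\varepsilon)\,y(s,b)$ on $\Delta$. Then $x(s,b)=\varphi_\varepsilon(b-s)\,y(s,b)$ is a viable rule.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_\varepsilon$. The rule $x$ is a product of two nonnegative monotone functions, so it is monotone. Where $x(s,b)=0$, both sides of \eqref{eq:viable} vanish. So assume $g=b-s>3\varepsilon$ and $y(s,b)>0$. For $r\in(0,g)$, define
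\[
\psi(r)=\frac{y(s,s+r)+y(b-r,b)}{y(s,b)} .
\]
Monotonicity gives $0\le\psi\le2$, and the hypothesis gives $\int_0^g\psi\le g+\varepsilon$. We have $Rx(s,b)=y(s,b)\int_0^g\varphi\psi$ and $(b-s)x(s,b)=y(s,b)(g-3\varepsilon)$. It therefore suffices to show $\int_0^g\varphi\psi\le g-3\varepsilon$.

Let $m=(g-\varepsilon)/2$ and $\psi_0(r)=2\cdot\ind[r>m]$, so that $\int_0^g\psi_0=g+\varepsilon$. Since $\varphi$ is nondecreasing, $(\varphi(r)-\varphi(m))(\psi(r)-\psi_0(r))\le0$ for every $r$. Hence
\[
\int_0^g\varphi\psi\ \le\ \int_0^g\varphi\psi_0+\varphi(m)\int_0^g(\psi-\psi_0)\ \le\ 2\int_m^g\varphi .
\]
If $g\ge7\varepsilon$, then $m\ge3\varepsilon$, and $6\ln2>4$ gives
\[
2\int_m^g\varphi=g+\varepsilon-6\varepsilon\ln(g/m)\le g+\varepsilon-6\varepsilon\ln2\le g-3\varepsilon .
\]
If $g<7\varepsilon$, then $m<3\varepsilon$. Put $u=g/(3\varepsilon)\in(1,\frac73)$. The concave function $2\ln u-(u-1)$ is nonnegative at $u=1$ and at $u=\frac73$, and hence in between. Thus
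\[
2\int_m^g\varphi=6\varepsilon(u-1-\ln u)\le3\varepsilon(u-1)=g-3\varepsilon .\qedhere
\]
\end{proof}

For example, the \GBB{} mechanisms of \cite{BCCF24,Jin26} post subsidized pairs $(p+\varepsilon,p)$. The rule of such a pair, restricted to $\Delta$, satisfies the hypothesis of Lemma~\ref{lem:repair}. So the subsidy can be replaced by a loss of at most $3\varepsilon$ in gains from trade.

\medskip\noindent
{\bf Discretization.}
Let $K=2^L$ be a parameter. For $j\in[0:L]$, let $V_j=\Delta\cap(2^{-j}\mathbb{Z})^2$. Thus $\{(0,1)\}=V_0\subset V_1\subset\dots\subset V_L$. Define the outward rounding $\pi_j:\Delta\to V_j$ by
\[
\pi_j(s,b)=\big(2^{-j}\lfloor2^js\rfloor,\ 2^{-j}\lceil2^jb\rceil\big).
\]
Note that $\pi_{j-1}\circ\pi_j=\pi_{j-1}$. Let $\Pol$ be the polytope of monotone functions $\xi:V_L\to[0,1]$ with $\xi(0,1)=1$ and
\begin{equation}
\frac1K\sum_{z\in\frac1K\mathbb{Z}:\ s<z<b}\big(\xi(s,z)+\xi(z,b)\big)\le(b-s)\,\xi(s,b),\qquad\forall(s,b)\in V_L. \label{eq:discrete}
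\end{equation}
We extend $\xi\circ\pi_j$ by zero outside $\Delta$, and we set $\varepsilon_j=4\cdot2^{-j}$.

\begin{lemma}[Discretization]
\label{lem:disc}
\leavevmode
\begin{enumerate}
\item[(a)] For every $x\in\X$, there is $\xi\in\Pol$ with $x\le\xi\circ\pi_L$ on $\Delta$.
\item[(b)] For every $\xi\in\Pol$ and $j\in[0:L]$, the rule $y=\xi\circ\pi_j$ satisfies the hypothesis of Lemma~\ref{lem:repair} with $\varepsilon=\varepsilon_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restrict $x$ to $V_L$. By monotonicity, the left side of \eqref{eq:discrete} is at most $Rx(s,b)$, so \eqref{eq:discrete} holds. Now raise the value at $(0,1)$ to $1$. This preserves monotonicity, and it preserves \eqref{eq:discrete} because $(0,1)$ never occurs on the left side. The resulting $\xi$ satisfies $x\le x\circ\pi_L\le\xi\circ\pi_L$ on $\Delta$.

(b) The rule $y$ is monotone. Fix $(s,b)\in\Delta$, and let $(s',b')=\pi_j(s,b)$ and $h=2^{-j}$. Then
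\[
R_By(s,b)\ \le\ h\,\xi(s',b')+h\sum_{z\in h\mathbb{Z}:\ s'<z<b'}\xi(s',z)\ \le\ h\,\xi(s',b')+\frac1K\sum_{z\in\frac1K\mathbb{Z}:\ s'<z<b'}\xi(s',z).
\]
The first step enlarges the range of integration from $(s,b)$ to $(s',b')$. The second bounds $\xi(s',z)$ by the average of $\xi(s',\cdot)$ over the $hK$ points of $\frac1K\mathbb{Z}$ in $[z,z+h)$. The symmetric bound holds for $R_Sy(s,b)$. Adding the two and using \eqref{eq:discrete},
\[
Ry(s,b)\le(b'-s'+2h)\,\xi(s',b')\le(b-s+4h)\,y(s,b).\qedhere
\]
\end{proof}

\noindent
{\bf Multi-Scale Coordinates.}
Let $V=V_L\setminus V_0$. For $v\in V$, let $\lev(v)\in[L]$ be the least $j$ with $v\in V_j$. For $\xi\in\Pol$, define the increments
\[
f_v(\xi)=\xi\big(\pi_{\lev(v)-1}(v)\big)-\xi(v)\in[0,1],\qquad\forall v\in V .
\]
For every $\omega\in\Delta$ and $j\in[0:L]$,
\begin{equation}
\xi(\pi_j(\omega))=1-\sum_{v\in V:\ \lev(v)\le j}f_v(\xi)\cdot\ind[\pi_{\lev(v)}(\omega)=v]. \label{eq:telescope}
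\end{equation}
Indeed, the difference $\xi(\pi_{i-1}(\omega))-\xi(\pi_i(\omega))$ equals $f_{\pi_i(\omega)}(\xi)$ if $\pi_i(\omega)$ has level $i$, and it is zero otherwise. In particular, the affine map $\xi\mapsto f(\xi)$ is injective. Its image $\mathcal{F}=f(\Pol)$ is a polytope in the nonnegative orthant. It contains a strictly positive vector, because $\xi(s,b)=b-s$ belongs to $\Pol$.

We use the following \emph{mixing weights} and \emph{learning rates}:
\[
\alpha_0=\frac1K,\qquad\alpha_j=\frac{2^{j-1}}K\quad(j\in[L]),\qquad\eta_v=\frac{2^{\lev(v)-1}}K\quad(v\in V).
\]
They satisfy
\begin{equation}
\sum_{j\in[0:L]}\alpha_j=1,\qquad\sum_{j<\lev(v)}\alpha_j=\eta_v,\qquad\sum_{j\in[0:L]}\alpha_j\varepsilon_j=\frac{2(L+2)}K. \label{eq:weights}
\end{equation}
Finally, define the weighted relative entropy
\[
D(f\,\|\,f')=\sum_{v\in V}\frac1{\eta_v}\Big(f_v\ln\frac{f_v}{f'_v}-f_v+f'_v\Big)\ \ge 0.
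\]

\begin{algorithm}[t]
\caption{\Full}
\label{alg:full}
\begin{algorithmic}[1]
\State $\widetilde f^1_v\gets2^{-\lev(v)}$ for all $v\in V$.
\For{$t\in[T]$}
\State $f^t\gets\arg\min_{f\in\mathcal{F}}D(f\,\|\,\widetilde f^t)$, and let $\xi^t\in\Pol$ satisfy $f(\xi^t)=f^t$.
\State Run the rule $x^t(s,b)=\sum_{j\in[0:L]}\alpha_j\cdot\varphi_{\varepsilon_j}(b-s)\cdot(\xi^t\circ\pi_j)(s,b)$.
\State Observe $(S^t,B^t)$, and set $\ell^t_v\gets\nu^t\{\omega\in\Delta:\pi_{\lev(v)}(\omega)=v\}$ for all $v\in V$.
\State $\widetilde f^{t+1}_v\gets f^t_v\cdot\exp(-\eta_v\ell^t_v)$ for all $v\in V$.
\EndFor
\end{algorithmic}
\end{algorithm}

Each $x^t$ is viable by Lemmas~\ref{lem:repair} and~\ref{lem:disc}(b) and the convexity of $\X$. We run it with the payments of Proposition~\ref{prop:viable}, so \WBB{} holds with certainty in every round. Each round solves one convex program with $O(K^2)$ variables and linear constraints, and we will have $K^2=O(T)$.

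\subsection{Performance Analysis of \Full}

Set $\theta=1$ for the objective $\GFT$, and $\theta=2(L+1)$ for the objective $\Sur$. The first lemma shows that mixing the roundings discounts the loss of coordinate $v$ by the factor $1-\eta_v$.

\begin{lemma}[\Full; Per-Round Reward]
\label{lem:reward}
In each round $t\in[T]$,
\[
\int x^t\dd\nu^t\ \ge\ |\nu^t|-\sum_{v\in V}(1-\eta_v)f^t_v\ell^t_v-\frac{6\theta(L+2)}K .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:telescope} and the first two identities in \eqref{eq:weights},
\[
\sum_{j\in[0:L]}\alpha_j\int\xi^t\circ\pi_j\dd\nu^t=|\nu^t|-\sum_{v\in V}\Big(\sum_{j\ge\lev(v)}\alpha_j\Big)f^t_v\ell^t_v=|\nu^t|-\sum_{v\in V}(1-\eta_v)f^t_v\ell^t_v .
\]
The factor $\varphi_{\varepsilon_j}(b-s)$ lowers the $j$-th integral by at most $\int\min\{1,3\varepsilon_j/(b-s)\}\dd\nu^t$. For $\GFT$, this is at most $3\varepsilon_j$. For $\Sur$, it is at most
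\[
2\int_0^1\min\{1,3\varepsilon_j/r\}\dd r\le6\varepsilon_j\Big(1+\big[\ln\tfrac1{3\varepsilon_j}\big]_+\Big)\le6\varepsilon_j(L+1).
\]
In both cases it is at most $3\theta\varepsilon_j$. The third identity in \eqref{eq:weights} finishes the proof.
\end{proof}

The same discount absorbs the whole second-order term of mirror descent.

\begin{lemma}[\Full; Mirror Descent]
\label{lem:md}
For every $f^*\in\mathcal{F}$,
\[
\sum_{t\in[T]}\sum_{v\in V}\big((1-\eta_v)f^t_v-f^*_v\big)\ell^t_v\ \le\ D(f^*\,\|\,\widetilde f^1).
\]
\end{lemma}

\begin{proof}
The set $\mathcal{F}$ is closed and convex and meets the positive orthant. Hence each projection $f^t$ is strictly positive and satisfies $D(f^*\|f^t)\le D(f^*\|\widetilde f^t)$, by the generalized Pythagorean inequality \cite[Section~11.2]{CL06}. Therefore,
\begin{align*}
D(f^*\|\widetilde f^{t+1})-D(f^*\|\widetilde f^t)
&\le D(f^*\|\widetilde f^{t+1})-D(f^*\|f^t)
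=\sum_{v\in V}\Big(f^*_v\ell^t_v+f^t_v\cdot\frac{e^{-\eta_v\ell^t_v}-1}{\eta_v}\Big)\\
&\le\sum_{v\in V}\big(f^*_v-(1-\eta_v)f^t_v\big)\ell^t_v .
\end{align*}
The last step uses $e^{-a}\le1-a+a^2/2$ for $a\ge0$, together with $0\le\ell^t_v\le2$. Now sum over $t$ and use $D\ge0$.
\end{proof}

Level $j$ has up to $4^j$ coordinates, but monotonicity limits their sum to $O(2^j)$. This matches the growth of the learning rates.

\begin{lemma}[\Full; Initial Divergence]
\label{lem:range}
For every $f^*\in\mathcal{F}$, we have $D(f^*\,\|\,\widetilde f^1)\le2KL(L+2)$.
\end{lemma}

\begin{proof}
Write $f^*=f(\xi)$. Fix $j\in[L]$ and let $h=2^{-j}$. Partition $V_j$ according to the value of $s+b$. This gives fewer than $2^{j+1}$ classes. Each class is a chain $v_1,\dots,v_r$ in which $(s,b)$ is followed by $(s-h,b+h)$.

The map $\pi_{j-1}$ moves each coordinate of a point of $V_j$ outward by at most $h$. So if $v_i$ has level $j$, then $f^*_{v_i}\le\xi(v_{i+1})-\xi(v_i)$, where we put $\xi(v_{r+1})=1$. These differences are nonnegative and sum to at most $1$ along the chain. Hence
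\[
\sum_{v:\ \lev(v)=j}f^*_v\le2^{j+1}.
\]
Since $f^*_v\le1$, $\widetilde f^1_v=2^{-j}$, and $|V_j|\le4^j$, the contribution of level $j$ to the divergence is at most
\[
\frac{2K}{2^j}\big(2^{j+1}\cdot j\ln2+4^j\cdot2^{-j}\big)\le2K(2j+1).
\]
Summing over $j\in[L]$ gives $2KL(L+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Fix $x\in\X$. Take $\xi$ from Lemma~\ref{lem:disc}(a), and let $f^*=f(\xi)$. By \eqref{eq:telescope},
\[
\int x\dd\nu^t\le\int\xi\circ\pi_L\dd\nu^t=|\nu^t|-\sum_{v\in V}f^*_v\ell^t_v .
\]
Combining this with Lemmas~\ref{lem:reward}, \ref{lem:md}, and~\ref{lem:range}, we get
\[
\sum_{t\in[T]}\int(x-x^t)\dd\nu^t\ \le\ 2KL(L+2)+\frac{6\theta T(L+2)}K .
\]
For $\GFT$, choose a power of two $K=\Theta(\sqrt{T/\log T})$. For $\Sur$, choose $K=\Theta(\sqrt T)$. This gives the two stated bounds.
\end{proof}

\begin{remark}[Sample Complexity]
Run \Full{} on $T$ samples from an arbitrary joint distribution, and output the viable rule $\frac1T\sum_tx^t$. Since $x^t$ is independent of the $t$-th sample, Theorem~\ref{thm:full} bounds the expected suboptimality of the output by $\tO(T^{-1/2})$. So $\tO(\varepsilon^{-2})$ samples suffice to learn an exactly viable mechanism that is $\varepsilon$-optimal in expectation.
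\end{remark}

\section{\texorpdfstring{$\tO(T^{2/3})$}{Two-Thirds} \LBB{} Semi-Feedback Upper Bound for Adversarial Values}
\label{sec:semi}

Lemma~\ref{lem:repair} needs the buyer's bid. This section removes the subsidy when the buyer only accepts or rejects a price.

\begin{theorem}[\LBB{} Semi-Feedback Upper Bound for Adversarial Values]
\label{thm:semi}
For adversarial values, there is a learner with three-bit feedback, and hence one with semi feedback, whose regret against the best fixed price is $O(T^{2/3}\log T)$. This holds for both $\GFT$ and $\Sur$.
\end{theorem}

\subsection{Mechanism Design}

Our learner \Semi{} (Algorithm~\ref{alg:semi}) uses the parameters
\[
K=\lceil T^{1/3}\rceil,\qquad\delta=K^{-2},\qquad\Lambda=\lceil\log_2(3K)\rceil,\qquad\gamma=\frac{\Lambda+1}K\le\frac12,\qquad\eta=T^{-2/3}.
\]

\noindent
{\bf A Substitute for Subsidized Prices.}
For $c\in[0,1]$, the mechanism $\Fork(c)$ asks ``$s\le c$?''. If the answer is no, it also asks ``$s\le c+\delta$?''. After the seller has answered, it flips a coin $C\in\{0,1\}$ with $\Pr[C=1]=1-\frac1K$ and acts as follows.
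\begin{enumerate}
\item If $s\le c$, it sets $P=Q=c$ when $C=1$, and $P=Q=c+\frac1K$ when $C=0$.
\item If $c<s\le c+\delta$, it sets $P=c+\delta$ and $Q=c+\frac1K$.
\item If $s>c+\delta$, it makes no offer.
\end{enumerate}
A price $Q>1$ is simply rejected. The next lemma shows that $\Fork(c)$ is almost as efficient as the subsidized pair $(c+\delta,c)$.

\begin{lemma}[\Fork]
\label{lem:fork}
$\Fork(c)$ is an offer mechanism. At values $(s,b)$, its expected gains from trade are at least $[b-s]_+\cdot\ind[s\le c+\delta\wedge c\le b]-\frac1K$.
\end{lemma}

\begin{proof}
Every offer has $s\le P\le Q$, and the buyer faces a posted price. The seller's answers select one of the three branches, whose expected utilities are as follows. The last row uses $(1-\frac1K)c+\frac1K(c+\frac1K)=c+\delta$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
& Branch 1 & Branch 2 & Branch 3\\\hline
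$b<c$ & $0$ & $0$ & $0$\\
$c\le b<c+\frac1K$ & $(1-\frac1K)(c-s)$ & $0$ & $0$\\
$c+\frac1K\le b$ & $c+\delta-s$ & $c+\delta-s$ & $0$
\end{tabular}
\end{center}
In every row, the truthful branch is optimal for every $s$. So the mechanism is viable.

Gains from trade are always nonnegative, so for the second claim assume $s\le c+\delta$ and $c\le b$. If $s\le c$, a trade occurs with probability at least $1-\frac1K$. If $s>c$, then either a trade occurs surely, or $b<c+\frac1K$ and hence $b-s<\frac1K$.
\end{proof}

\noindent
{\bf Experts and Cells.}
Since $\Fork(c)$ covers only a window of width $\delta$, we need $K^2$ experts, namely the intervals $[(i-1)\delta,i\delta]$ for $i\in[K^2]$. We cannot afford to explore them separately. Instead, in each round we group them by the quantiles of their current weights $w=(w_i)_{i\in[K^2]}$. A related use of exponential weights to place threshold queries appears in \cite{OGKG23}. We omit the superscript $t$ when the round is fixed.

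For each $k\in[K]$, \emph{mark} the first expert at which the cumulative weight reaches $k/K$. Let $0=c_0<c_1<\dots<c_m=1$ consist of the multiples of $\frac1K$ and the endpoints of the marked experts. \emph{Cell} $j\in[m]$ is the interval $[c_{j-1},c_j]$, and $W_j>0$ is the total weight of its experts. Then $m\le3K$, and every cell has length at most $\frac1K$. A cell with more than one expert contains no marked expert, so
\begin{equation}
c_j-c_{j-1}>\delta\quad\Longrightarrow\quad W_j\le1/K. \label{eq:light}
\end{equation}
Following \cite{CCCFL24a,Jin26}, we split the gains into a buyer's part and a seller's part. The surrogate gain of cell $j$ is
\[
\tGFT_j=\underbrace{[B-c_j]_+\cdot\ind[S\le c_j]}_{(\dagger)}+\underbrace{[c_{j-1}-S]_+\cdot\ind[c_{j-1}\le B]}_{(\ddagger)} .
\]

\begin{lemma}[Discretization Errors]
\label{lem:surrogate}
In each round, $\GFT(p)\le\tGFT_j+\frac1K$ for every $j\in[m]$ and every price $p$ in cell $j$. Moreover,
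\[
\sum_{j\in[m]}W_j\cdot\GFT(\Fork(c_{j-1}))\ \ge\ \sum_{j\in[m]}W_j\cdot\tGFT_j-\frac2K .
\]
\end{lemma}

\begin{proof}
If the price $p$ trades, then both indicators in $\tGFT_j$ equal $1$, and
\[
B-S=(B-c_j)+(c_{j-1}-S)+(c_j-c_{j-1})\le\tGFT_j+1/K .
\]
If it does not trade, the first claim is trivial.

When positive, $(\dagger)$ and $(\ddagger)$ are the lengths of disjoint subintervals of $[S,B]$. Both vanish if $S>c_j$ or $B<c_{j-1}$. Thus $\tGFT_j\le[B-S]_+\cdot\ind[S\le c_j\wedge c_{j-1}\le B]\le1$. By Lemma~\ref{lem:fork}, $\GFT(\Fork(c_{j-1}))\ge\tGFT_j-\frac1K$ unless $c_{j-1}+\delta<S\le c_j$. At most one cell is exceptional, and its weight is at most $\frac1K$ by \eqref{eq:light}.
\end{proof}

\noindent
{\bf Exploration with Two Questions.}
As in \cite{Jin26}, we estimate $(\ddagger)$ while exploiting and $(\dagger)$ in rare exploration rounds. Since we do not see $S$, we decompose the event $S>c_j$ dyadically. Put $c_j=1$ for $m<j\le2^\Lambda$, and let $r_\lambda(j)=2^\lambda\lceil j/2^\lambda\rceil$. For $j\in[m]$ and $\lambda\in[\Lambda]$, define a \emph{block} and a \emph{group}:
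\[
I_\lambda(j)=\big(c_{r_{\lambda-1}(j)},\ c_{r_\lambda(j)}\big],\qquad G_\lambda(j)=\{j'\in[m]:r_{\lambda-1}(j')=r_{\lambda-1}(j)\}.
\]
Write $W(G)=\sum_{j\in G}W_j$. We use two properties.
\begin{enumerate}
\item[(P1)] For fixed $j$, the blocks $I_1(j),\dots,I_\Lambda(j)$ partition $(c_j,1]$, because $r_0(j)=j$ and $r_\Lambda(j)=2^\Lambda$.
\item[(P2)] For fixed $\lambda$, cells in the same group have the same block, and different groups have disjoint blocks. Indeed, let $r=r_{\lambda-1}(j)$, a multiple of $2^{\lambda-1}$. The block is empty if $2^\lambda$ divides $r$, and it is $(c_r,c_{r+2^{\lambda-1}}]$ otherwise.
\end{enumerate}

\begin{algorithm}[t]
\caption{\Semi}
\label{alg:semi}
\begin{algorithmic}[1]
\For{$t\in[T]$}
\State Let $w_i\propto\exp(-\eta\cdot[\text{total loss charged to expert $i$ so far}])$, and form the cells.
\State Independently draw $J\sim(W_j)_{j\in[m]}$, $U\sim\mathrm{Unif}[0,1]$, and $A\in[0:\Lambda]\cup\{\bot\}$,
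\Statex \hspace{3em} where $\Pr[A=\lambda]=\frac1K$ for each $\lambda\in[0:\Lambda]$ and $\Pr[A=\bot]=1-\gamma$.
\If{$A=\bot$}
\State Run $\Fork(c_{J-1})$ with coin $C$. If the first answer is yes, also ask ``$S\le U$?''.
\State $\hl_j\gets\frac{\ind[J=j]\cdot C}{(1-\gamma)(1-1/K)W_j}\cdot\big(1-\ind[S\le U\le c_{j-1}]\cdot Z\big)$ for all $j\in[m]$.
\ElsIf{$A=0$}
\State Post the price pair $(U,U)$.
\State $\hl_j\gets K\cdot\big(1-\ind[c_j\le U]\cdot Z\big)$ for all $j\in[m]$.
\Else
\State Let $a\le a'$ be the endpoints of $I_A(J)$. Ask ``$S\le a$?'' and post $(\min\{a',U\},U)$.
\State $\hl_j\gets K\cdot\frac{\ind[J\in G_A(j)]}{W(G_A(j))}\cdot\ind[S>a]\cdot Z$ for all $j\in[m]$.
\EndIf
\State For each $j\in[m]$, charge the loss $\hl_j$ to every expert in cell $j$.
\EndFor
\end{algorithmic}
\end{algorithm}

Each round of \Semi{} runs either \Fork{} or a price pair with $p\le q$. The questions ``$S\le U$?'' and ``$S\le a$?'' do not affect the outcome. So every round is viable and asks the seller at most two questions. The estimates can be computed from the answers and $Z$. In particular, if $A=\bot$ and the first answer is no, then $\ind[S\le U\le c_{J-1}]=0$.

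\subsection{Performance Analysis of \Semi}

\begin{lemma}[\Semi; First and Second Moments]
\label{lem:moments}
In each round, the estimates $\hl_j$ are nonnegative. Conditioned on the earlier rounds,
\[
\E[\hl_j]=2-\tGFT_j\quad\text{for all }j\in[m],\qquad\E\Big[\sum_{j\in[m]}W_j\,\hl_j^{\,2}\Big]\le(\Lambda+13)K .
\]
\end{lemma}

\begin{proof}
Nonnegativity is immediate. We compute the contribution of each value of $A$ to the two expectations.

\emph{Case $A=\bot$.} The event $\{A=\bot,\ J=j,\ C=1\}$ has probability $(1-\gamma)(1-\frac1K)W_j$. On this event, if $S\le c_{j-1}$, then $Z=\ind[c_{j-1}\le B]$. Since $\Pr_U[S\le U\le c_{j-1}]=[c_{j-1}-S]_+$, the contribution to $\E[\hl_j]$ is $1-(\ddagger)$. The contribution to the second moment is at most $m/((1-\gamma)(1-\frac1K))\le12K$.

\emph{Case $A=0$.} The contribution to $\E[\hl_j]$ is $1-\Pr_U[c_j\le U\wedge S\le U\le B]$. The contribution to the second moment is at most $K$.

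\emph{Case $A=\lambda\in[\Lambda]$.} If $J\in G_\lambda(j)$, then $\ind[S>a]\cdot Z=\ind[S\in I_\lambda(j)]\cdot\ind[S\le U\le B]$. So the contribution to $\E[\hl_j]$ is $\ind[S\in I_\lambda(j)]\cdot\Pr_U[S\le U\le B]$. By (P1), these contributions sum over $\lambda$ to $\Pr_U[c_j<S\le U\le B]$. By (P2), at most one group has a block containing $S$, so each $\lambda$ contributes to the second moment at most
\[
\sum_{j\in[m]}W_j\cdot\frac{K\cdot\ind[S\in I_\lambda(j)]}{W(G_\lambda(j))}\le K .
\]

The second-moment contributions add up to at most $(\Lambda+13)K$. The claim about $\E[\hl_j]$ follows from
\[
\Pr_U[c_j\le U\wedge S\le U\le B]-\Pr_U[c_j<S\le U\le B]=\Pr_U[S\le c_j\le U\le B]=(\dagger).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Fix a price $p$ and an expert that contains it. Let $j^t$ be the cell of this expert in round $t$. The standard bound for exponential weights with nonnegative losses \cite[Chapter~11]{LS20} gives, for every realization,
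\[
\sum_{t\in[T]}\Big(\sum_jW^t_j\,\hl^t_j-\hl^t_{j^t}\Big)\le\frac{\ln(K^2)}\eta+\frac\eta2\sum_{t\in[T]}\sum_jW^t_j\,(\hl^t_j)^2 .
\]
The cells of round $t$ are determined by the earlier rounds. So Lemma~\ref{lem:moments} yields
\[
\E\Big[\sum_{t\in[T]}\Big(\tGFT{}^t_{j^t}-\sum_jW^t_j\cdot\tGFT{}^t_j\Big)\Big]\le\frac{2\ln K}\eta+\frac{\eta T(\Lambda+13)K}2 .
\]
By Lemma~\ref{lem:surrogate}, $\GFT^t(p)\le\tGFT{}^t_{j^t}+\frac1K$. The gains in any round lie in $[0,1]$, and $A\ne\bot$ has probability $\gamma$. So the same lemma shows that the learner's conditional expected gains in round $t$ are at least $\sum_jW^t_j\cdot\tGFT{}^t_j-\frac2K-\gamma$. The regret is therefore at most
\[
\frac{2\ln K}\eta+\frac{\eta T(\Lambda+13)K}2+T\Big(\frac3K+\gamma\Big)=O(T^{2/3}\log T).
\]
Finally, \Fork{} keeps at most $\frac1K$ per round. So the platform keeps at most $T(\frac1K+\gamma)$ in expectation over all rounds, and the bound also holds for $\Sur$.
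\end{proof}

\section{Matching Lower Bounds for Correlated Values}
\label{sec:lower}

The known lower bounds concern fixed-price learners. They do not carry over directly, because a viable mechanism can beat every fixed price by a constant in each round. We construct instances on which it cannot, and then apply standard change-of-measure arguments as in \cite{KL03,LS20}.

\begin{theorem}[\LBB{} Lower Bounds for Correlated Values]
\label{thm:lower}
For correlated values, the worst-case regret satisfies the following.
\begin{enumerate}
\item[(a)] Every full-feedback learner has regret $\Omega(T^{1/2})$ against the best fixed price.
\item[(b)] Every semi-feedback learner has regret $\Omega(T^{2/3})$ against the best fixed price.
\item[(c)] Every learner that runs offer mechanisms has regret at least $T/18$ against the best viable mechanism, even if it knows the distribution.
\end{enumerate}
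\end{theorem}

Parts (a) and (b) also hold for $\Sur$, since $\Sur\le\GFT$ on $\X$, with equality for fixed prices.

\medskip\noindent
{\bf The Base Instance.}
Let $\kappa=1/\ln3$, and let $H$ have density $\kappa/z$ on $[\frac13,1]$. A \emph{left} round has values $(0,H)$, and a \emph{right} round has values $(1-H,1)$. A rule $x\in\X$ gains $\kappa\,a(x)$ in expectation in a left round, and $\kappa\,a'(x)$ in a right round, where
\[
a(x)=\int_{1/3}^1x(0,z)\dd z\le\frac23,\qquad a'(x)=\int_0^{2/3}x(z,1)\dd z\le\frac23 .
\]
The constraint \eqref{eq:viable} at the single profile $(0,1)$ gives
\begin{equation}
a(x)+a'(x)\le1. \label{eq:corner}
\end{equation}
Every fixed price $p\in[\frac13,\frac23]$ attains equality, with $(a,a')=(1-p,p)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $\varepsilon=1/(3\sqrt T)$. Under $\D_\pm$, a round is left with probability $\frac{1\pm\varepsilon}2$ and right otherwise. By \eqref{eq:corner} and $a,a'\le\frac23$, every $x\in\X$ gains
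\[
\tfrac\kappa2\big((1\pm\varepsilon)a(x)+(1\mp\varepsilon)a'(x)\big)\le\tfrac\kappa2\big(1+\tfrac\varepsilon3\big).
\]
The price $\frac13$ attains this bound under $\D_+$, and the price $\frac23$ attains it under $\D_-$. So the two per-round regrets of any $x$ are nonnegative, and by \eqref{eq:corner} their sum is at least $\kappa\varepsilon/3$.

We have $\mathrm{KL}(\D_+\|\D_-)=\varepsilon\ln\frac{1+\varepsilon}{1-\varepsilon}\le4\varepsilon^2$. By Pinsker's inequality, the two laws of the history before any round are at total variation distance at most $\sqrt{2T\varepsilon^2}\le\frac12$. Hence the two total regrets sum to at least $\kappa\varepsilon T/6=\Omega(\sqrt T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Under $\D_0$, left and right rounds are equally likely. Every viable rule then gains at most $\kappa/2$, and every price in $[\frac13,\frac23]$ gains exactly $\kappa/2$.

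Let $K=\lceil T^{1/3}\rceil\ge3$ and $h=\frac1{12K}$. Partition $[\frac12,\frac23)$ into intervals $I_1,\dots,I_K$ of length $2h$, with midpoints $p_1,\dots,p_K$. Obtain $\D_k$ from $\D_0$ by adding $\frac12\operatorname{sign}(z-p_k)\cdot\ind[z\in I_k]$ to the density of the buyer's value in left rounds. The result is still a density.

Consider an offer mechanism, and let $Q$ be the price it offers after the report $s=0$, with $Q=\infty$ for no offer. Its gains under $\D_k$ exceed its gains under $\D_0$ by $\frac12\E[\Gamma_k(Q)]$, where
\[
\Gamma_k(q)=\frac12\int_{I_k}z\cdot\operatorname{sign}(z-p_k)\cdot\ind[q\le z]\dd z .
\]
The function $\Gamma_k$ is maximized at $p_k$, where $\Gamma_k(p_k)\ge h/4$. Outside $I_k$ it is at most $h^2/2$. Let $N_k\in[0,T]$ be the sum over all rounds of the probability that $Q\in I_k$, given the history. Comparing with the fixed price $p_k$, the regret under $\D_k$ is at least
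\begin{equation}
\frac h8\big(T-\E_k[N_k]\big)-\frac{Th^2}4. \label{eq:lb}
\end{equation}

Choose $k$ with $\E_0[N_k]\le T/K$. The seller's value has the same law under $\D_0$ and $\D_k$. Given this value and the offered price, the law of $Z$ differs only if $S=0$ and $Q\in I_k$. In that case the two acceptance probabilities lie in $[0.3,0.7]$ and differ by at most $h/2$, so their KL divergence is at most $2h^2$. Since $\Pr[S=0]=\frac12$, the chain rule bounds the divergence of the whole history under $\D_0$ from that under $\D_k$ by $h^2\,\E_0[N_k]$. By Pinsker's inequality,
\[
\E_k[N_k]\le\frac TK+Th\sqrt{\frac T{2K}}\le\frac T3+\frac T{12}\le\frac T2 .
\]
So \eqref{eq:lb} is at least $Th/16-Th^2/4=\Omega(T^{2/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Let the values be $(0,\frac13)$ with probability $\frac23$, and $(\frac23,1)$ with probability $\frac13$. A rule $x$ gains $\frac29\big(x(0,\frac13)+\frac12x(\frac23,1)\big)$ per round.

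Define $x^*(0,b)=1$ for $b\ge\frac13$, $x^*(s,1)=\frac12$ for $0<s\le\frac23$, and $x^*=0$ elsewhere. This rule is monotone. It satisfies \eqref{eq:viable}, because $Rx^*(0,1)=1$, $Rx^*(0,b)=b-\frac13$ for $\frac13\le b<1$, and $Rx^*(s,1)=\frac12(\frac23-s)$ for $0<s\le\frac23$. It gains $\frac5{18}$ per round.

Now let $x$ be the rule of an offer mechanism. Let $\mu(s)=x(s,1)-x(s,\frac13)$, which is the probability that $\frac13<Q\le1$ after the report $s$. Let $\Psi(s)$ be the seller's utility at $(s,1)$ minus the seller's utility at $(s,\frac13)$. By Proposition~\ref{prop:viable} and $P\le Q$,
\[
\int_s^1\mu(z)\dd z=\Psi(s)=\E\big[(P-s)\cdot\ind[\tfrac13<Q\le1]\big]\le(1-s)\,\mu(s).
\]
Thus $\Psi(s)/(1-s)$ is absolutely continuous on $[0,\frac13]$ with nonpositive derivative almost everywhere, so it is nonincreasing there. Since $x(z,\frac13)=0$ for $z>\frac13$,
\[
1-x(0,\tfrac13)\ \ge\ \mu(0)\ \ge\ \Psi(0)\ \ge\ \tfrac32\Psi(\tfrac13)\ \ge\ \tfrac32\int_{1/3}^{2/3}x(z,1)\dd z\ \ge\ \tfrac12x(\tfrac23,1).
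\]
So every offer mechanism gains at most $\frac29=\frac5{18}-\frac1{18}$ per round.
\end{proof}

\end{document}
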